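\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pl}{\mathsf{P}_{\le}}
\newcommand{\Pg}{\mathsf{P}_{>}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The critical width for the kernel regime of two-layer neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

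\begin{abstract}
We consider a two-layer network $\frac1{\sqrt m}\sum_j a_j\sigma(w_j^\top x)$, centered at its Gaussian initialization, whose first layer is trained by gradient flow on $n=d^{\kappa}$ samples from the sphere in $\R^d$, with $\kappa>3/2$. We determine how large the width $m=d^\mu$ must be for the trained network to agree with its limiting neural tangent kernel (NTK). The critical exponent is
$\mu_*=\kappa-\operatorname{dist}(\kappa,\mathbb Z)$.
If $\mu>\mu_*$, then for generic smooth activations and every label distribution with bounded moments, the network interpolates the data and stays close in $L^2$ to the kernel predictor at all times. This includes widths much smaller than $n$. The exponent cannot be lowered. Below it, we give targets and activations for which the same gradient flow reaches a constant correlation with the target while the kernel predictor has none. We also show that in the ultra-wide regime $m\ge n^{1+\eps}$ the kernel description holds for general nearly orthogonal data, with both layers trained.
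\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of wide neural networks replaces the trained network by kernel regression with its \emph{neural tangent kernel} (NTK) \cite{JGH}. For a fixed data set this is justified as the width $m$ tends to infinity. When the sample size $n$ and the dimension $d$ also grow, the replacement has two steps. The network is first linearized in its weights, and the random kernel of the linearized model is then replaced by its expectation. Random matrix theory gives nearly optimal conditions for the second step. The known conditions for the first step ask for far larger widths, so the random matrix predictions have not been available for the networks that motivate them.

This paper finds the width at which the whole replacement becomes valid, up to factors $d^{o(1)}$. For spherical data with $d^\ell\le n\le d^{\ell+1}$ and $n\gg d^{3/2}$, it is
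\begin{equation}\label{eq:mstar}
m_*=\max\Big(d^{\ell},\ \frac{n^2}{d^{\ell+1}}\Big).
\end{equation}
This width is of order $n$ when $n$ is an integer power of $d$, and of order $n/\sqrt d$ halfway between two such powers. It is always much larger than the width $n/d$ at which the NTK concentrates at initialization.

\subsection{Random kernel matrices and linearized networks}
Our starting point is the work of Wang and Zhu \cite{WZ}. Building on \cite{FW}, they proved that the empirical conjugate kernel and NTK of nearly orthogonal data concentrate at rate $\sqrt{n/m}$. They deduced that random feature regression matches kernel regression in the ultra-wide regime $m\gg n$; see also \cite{WZ2,MMM}. For spherical data, Montanari and Zhong \cite{MZ} showed that the model linearized in the first layer matches kernel regression once $md\ge n\log^C(md)$. The test error of the limiting kernel is computed in \cite{GMMM,MMM}. In all these results the features are frozen at initialization.

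\subsection{The kernel approximation for trained networks}
Convergence of training at polynomial width goes back to \cite{DZPS}, and closeness to the kernel predictor to \cite{ADH}. For random data, Oymak and Soltanolkotabi \cite{OS} proved convergence for $m\gtrsim n^2/d$. Later convergence results include \cite{SRP} and, for ReLU, \cite{Raz}, which needs $m\gg\max(n,n^4/d^4)$. The closest result to ours that we know is \cite[Theorem 5.4]{BMR}. At the standard scale it compares the network with its linearization in $L^2$, uniformly in time, when $m\gg\max(n^2/d,\,n^5/d^4)$. For $n=d^2$ this is $m\gg d^6$, whereas $m_*=d^2$.

A network can also be forced to behave linearly by multiplying its output by a large factor \cite{COB}. Rescaled initializations give convergence with nearly minimal numbers of parameters \cite{Dan,BAM}, and \cite{BL} finds the factor needed for a given training time. We keep the standard factor $m^{-1/2}$. Comparisons with kernel gradient descent for deep networks, after a given number of steps, appear in \cite{ZWW}.

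\subsection{Feature learning}
Networks can beat kernels by finding hidden directions of the target. This has been shown for online SGD \cite{BGJ}, for large gradient steps \cite{BES,DLS}, and with special regularizers \cite{NBL}. We show that it happens under plain gradient flow in the NTK scaling when the width drops below $m_*$. The scalar equation $\dot z=z^{k-1}$ behind our proof is the one from \cite{BGJ}, and the case $k=2$ resembles the spectral phase in \cite{SS}. We also use the leave-one-out method for nonconvex dynamics \cite{MWCC}, applied to neurons, and iterated Poincar\'e inequalities in the manner of \cite{AW}.

\subsection{Preliminaries}

\subsubsection*{Notations}
We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm of a tensor. Weight matrices are treated as vectors in $\R^{md}$. The uniform probability measure on $\mathbb S^{d-1}$ is $dx$, and $G\sim\mathcal N(0,1)$. Constants in $\lesssim$ do not depend on $d$. We write $A\prec B$, or $A=O_\prec(B)$, if for every $\eps>0$, with probability tending to one, $|A|\le d^\eps B$ holds simultaneously for all values of the free parameters. A quantity is \emph{small} if it is $\prec d^{-c}$ for some $c>0$. In Bernstein's inequality, variables with all moments bounded are truncated at $d^\eps$ without comment.

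\bigskip
As in \cite{COB}, we subtract the output at initialization and set
\begin{equation}\label{eq:net}
f_W(x)=\frac1{\sqrt m}\sum_{j=1}^m a_j\big(\sigma(w_j^\top x)-\sigma(w_j^{0\top}x)\big).
\end{equation}
Let $X=[x_1,\dots,x_n]$, let $y\in\R^n$ be the labels, and let $r=y-f_W(X)$. For $v\in\R^n$ put $g_v(w)=\sum_iv_i\sigma(w^\top x_i)$. The Jacobian $J=J(W)$ of $W\mapsto f_W(X)$ satisfies $(J^\top v)_j=a_jm^{-1/2}\nabla g_v(w_j)$, and the empirical NTK is $H=JJ^\top$. Gradient flow on $\frac12\|r\|^2$, started at $W^0$, reads
\[
\dot W=J^\top r,\qquad \dot r=-Hr .
\]
We write $f_t,J_t,H_t$ for the values at time $t$. The loss decreases at rate $\|\dot W\|^2$, so
\begin{equation}\label{eq:energy}
\|r(t)\|\le\|y\|,\qquad \|W(t)-W^0\|^2\le t\|y\|^2 .
\end{equation}
With $c_q=\E\sigma^{(q)}(G)$, the limiting kernel on the sphere is
\begin{equation}\label{eq:K}
K(x,x')=\E_w[\sigma'(w^\top x)\sigma'(w^\top x')]\,x^\top x'=\sum_{q\ge1}\frac{c_q^2}{(q-1)!}(x^\top x')^q .
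\end{equation}
We also write $K$ for the matrix $K(X,X)$, and $\|v\|_K=\|K^{1/2}v\|$, $\|v\|_{K^{-1}}=\|K^{-1/2}v\|$. The kernel gradient flow has residual $r^K(t)=e^{-tK}y$ and predictor
\[
f^K_t(x)=K(x,X)K^{-1}(\Id-e^{-tK})y .
\]

\begin{assumption}\label{as:W}
The $w_j^0\sim\mathcal N(0,\Id_d)$, the uniform signs $a_j\in\{\pm1\}$ and the data are independent.
\end{assumption}

\begin{assumption}\label{as:sigma}
The activation $\sigma$ is smooth, each derivative of order at least two is bounded, and $c_q\ne0$ for all $q\ge1$.
\end{assumption}

Since $b\mapsto\E\sigma^{(q)}(G+b)$ is analytic, this holds for sigmoid, tanh, softplus and GELU after any shift of the argument outside a countable set.

\begin{assumption}\label{as:data}
As $d\to\infty$, $n=d^{\kappa+o(1)}$ and $m=d^{\mu+o(1)}$ with $\kappa>3/2$. The pairs $(x_i,y_i)$ are i.i.d., $x_i$ is uniform on $\mathbb S^{d-1}$, and $\E|y_i|^p\le C_p$ for all $p$.
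\end{assumption}

No further structure is imposed on the target $f^*(x)=\E[y_1|x_1=x]$ or on the noise.

\section{Main results}

Throughout, $\mu_*=\kappa-\operatorname{dist}(\kappa,\mathbb Z)$, so that $m_*=d^{\mu_*+o(1)}$.

\subsection{Above the critical width}

\begin{theorem}[Kernel regime]\label{thm:upper}
Suppose Assumptions \ref{as:W}--\ref{as:data} hold and $\mu>\mu_*$. Let $\delta_*=d^{(\mu_*-\mu)/2}$. Then:
\begin{enumerate}[(i)]
\item $\sup_{t\ge0}\|K^{-1/2}H_tK^{-1/2}-\Id\|\prec\delta_*$, and with probability tending to one $\|r(t)\|\le e^{-ct}\|y\|$ for all $t$, where $c>0$ is a constant;
\item $\sup_{t\ge0}\max_j\|w_j(t)-w_j^0\|\prec\sqrt{n/m}$, which is $o(d^{1/4})$;
\item $\sup_{t\ge0}\|f_t-f_t^K\|_{L^2}\prec\delta_*+d^{-1/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Test error]
By (iii), the network and the kernel flow have asymptotically the same test error at every stopping time, including $t=\infty$. For example, let $\ell<\kappa<\ell+1$ and let the noise be independent and Gaussian. The kernel interpolant then has excess risk $\|\mathsf P_{>\ell}f^*\|_{L^2}^2+o(1)$, where $\mathsf P_{>\ell}$ removes the polynomials of degree at most $\ell$ \cite{GMMM,MMM}. The same formula now holds for the trained network.
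\end{remark}

\subsection{Below the critical width}

Let $z(w)\in\mathbb C\cong\R^2\subset\R^d$ be the projection of $w$ onto the first two coordinates. For $k\ge2$ and $3/2<p<2$, put
\[
P(w)=\frac1k\Re\, z(w)^k,\qquad \sigma_p(t)=\E(t+G)_+^p .
\]
The function $d^{k/2}P(x)$ is a spherical harmonic with $L^2$ norm of order one. The activation $\sigma_p$ satisfies Assumption \ref{as:sigma}; see \eqref{eq:sigmap}.

\begin{theorem}[Feature learning]\label{thm:lower}
Let $\max(1,\kappa-1)<\mu<\mu_*$ with $\mu\notin\mathbb Z$, and let $k=\lceil\mu\rceil$. Suppose Assumptions \ref{as:W}--\ref{as:data} hold with $y_i=f^*(x_i)=d^{k/2}P(x_i)$. There are a deterministic time $T=d^{o(1)}\sqrt{md^k}/n$ and a constant $c>0$ such that $\sup_{t\le T}|\langle f_t^K,f^*\rangle|$ is small and, with probability tending to one, the following hold.
\begin{enumerate}[(a)]
\item If $k=2$ and $\sigma$ is Lipschitz, then $\langle f_T,f^*\rangle\ge c$.
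\item If $k\ge3$, then for some $t\le T$ and some $j$, we have $\|w_j(t)\|\le2\sqrt d$ and $|z(w_j(t))|\ge c\sqrt d$.
\item If $k\ge3$ and $\sigma=\sigma_p$, then $\langle f_t,f^*\rangle\ge c$ for some $t\le T$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) show that, for every $\kappa>3/2$, Theorem \ref{thm:upper}(iii) fails at exponents arbitrarily close to $\mu_*$. Part (b) shows that a neuron finds the hidden plane, for every admissible activation; initially $\max_j|z(w_j^0)|\lesssim\sqrt{\log d}$. All this happens while $md\gg n$, where $H_0$ is close to $K$. For $k\ge3$ we prove the separation of the predictors only for $\sigma_p$, although we expect it for all activations.

\begin{remark}[Origin of the threshold]
Heuristically, a component of degree $k$ in the residual pushes each neuron towards the hidden directions at speed $n/\sqrt{md^k}$. The kernel flow removes that component from the residual in time $\min(1,d^k/n)$. The total displacement is negligible for all $k$ exactly when $m\gg\max_k\min(n,d^k)^2/d^k=m_*$. The difficulty is that for $m\ll n$, fitting the rest of the labels moves every neuron by $\sqrt{n/m}\gg1$. We isolate this motion as an explicit random vector field and expand around it.
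\end{remark}

\subsection{Ultra-wide networks with general data}
Now let $a_j^0\sim\mathcal N(0,1)$, as in \cite{WZ}, and train both layers. We again subtract the initial output. The matrices $H_t$ and $K$ and the predictor $f_t^K$ now refer to the NTK of both layers.

\begin{theorem}\label{thm:general}
Let $\sigma$ be smooth and not a polynomial, with each derivative of order at least two bounded. Let $(x_i,y_i)_{i\le2n}$ be i.i.d.\ with $\|x_i\|=1$ and $\E y_i^2\le C$, and train on the first $n$ pairs. Suppose that $\max_{i\ne l}|x_i^\top x_l|\le n^{-c}$ with probability tending to one, and that $n^{1+c}\le m\le n^C$. Then for every $\eps>0$, with probability tending to one, the training loss decays exponentially and, for all $t\ge0$,
\[
\|K^{-1/2}H_tK^{-1/2}-\Id\|+\Big(\frac1n\sum_{i=n+1}^{2n}\big(f_t(x_i)-f_t^K(x_i)\big)^2\Big)^{1/2}\le n^\eps\sqrt{\frac nm}.
\]
\end{theorem}

So the rate $\sqrt{n/m}$, obtained in \cite{WZ} at initialization, persists throughout training, up to the factor $n^\eps$.

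\subsubsection*{Organization of the paper}
Section \ref{sec:noise} proves concentration estimates at the displaced weights. Section \ref{sec:stab} gives a stability lemma and a leave-one-out lemma. Theorems \ref{thm:upper} and \ref{thm:general} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Standard facts about the data are collected in Appendix \ref{app}.

\section{Concentration along the noise field}\label{sec:noise}

In this section and the next, $\mu>\kappa-1$ and $\ell$ is an integer with $1\le\ell<\min(\kappa,\mu)$. Put
\[
\tau=\sqrt{\frac n{md}},\qquad \chi=1+\sqrt{\frac n{d^{\ell+1}}},
\]
and fix a deterministic horizon $T$ with $T\chi\prec1$. Note that $\tau$ is small.

We add independent test points $x_{n+1},\dots,x_{2n}$, and pad vectors in $\R^n$ with zeros. A tilde marks a matrix built on all $2n$ points. We identify $v\in\R^{2n}$ with $\sum_iv_i\delta_{x_i}$. More generally, for a signed measure $v=\sum_iv_i\delta_{x_i}+h\,dx$, set $g_v(w)=\int\sigma(w^\top x)\,dv$, $\sM_q(v)=\int x^{\otimes q}dv$, and
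\[
\|v\|_K^2=\E_w\|\nabla g_v(w)\|^2=\sum_{q\ge1}\frac{c_q^2\|\sM_q(v)\|_F^2}{(q-1)!},\qquad
[v]=\|v\|_K+\|(v_i)\|+d^{-\frac{\ell+1}2}\|h\|_{L^4}.
\]
For vectors, $[v]\asymp\|v\|_K$ by Lemma \ref{lem:data}.

Let $\Pl$ be the projection onto polynomials of degree at most $\ell$ on the sphere, and let $\Pg=\Id-\Pl$. Both act on measures by duality. By hypercontractivity they are bounded on $L^p$ for $2\le p<\infty$, uniformly in $d$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto the vectors of values of these polynomials. Put
\[
\rho_i=y_i-\Pl f^*(x_i),\qquad \hat\rho=(\Id-\Pi)y=(\Id-\Pi)\rho .
\]
Let $\psi(w,\cdot)$ be the image under $\Pg$ of $x\mapsto\sigma'(w^\top x)x$. The \emph{noise field} is
\[
\xi(w)=\frac1{\sqrt m}\sum_{i=1}^n\psi_i(w),\qquad \psi_i(w)=\rho_i\psi(w,x_i)-\E[\rho_i\psi(w,x_i)].
\]
As measures, $\hat\rho=\Pg\hat\rho=\Pg\rho-\Pg\Pi\rho$. Therefore
\begin{equation}\label{eq:split}
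m^{-1/2}\nabla g_{\hat\rho}=\xi+m^{-1/2}\nabla g_{\omega_1+\omega_2},\qquad \omega_1=n\Pg f^*dx,\quad \omega_2=-\Pg\Pi\rho .
\end{equation}
Lemma \ref{lem:data}(d) gives
\begin{equation}\label{eq:omega}
[\omega_1]\lesssim nd^{-(\ell+1)/2},\qquad[\omega_2]\prec\chi d^{\ell/2},\qquad\|\hat\rho\|_K\prec\chi\sqrt n .
\end{equation}

\begin{lemma}\label{lem:xi}
Let $w$ be standard Gaussian, and let $u$ be a fixed unit vector or one of the $x_i$. All moments of $\xi(w)^\top u/\tau$ and of $\|\xi(w)\|/\sqrt{n/m}$ are bounded. Moreover, for each $C$,
\[
\sup_{\|w\|\le d^C}\Big(\|\nabla\xi(w)\|+m^{-1/2}\|\nabla^2(g_\rho-\E g_\rho)(w)\|\Big)\prec\tau .
\]
\end{lemma}

\begin{proof}
Here and in the next proof we omit powers of $1+\|w\|/\sqrt d$, whose Gaussian moments are bounded. Since $\Pg$ is bounded on $L^p$,
\begin{equation}\label{eq:psi}
\|\psi(w,\cdot)^\top u\|_{L^p}\lesssim d^{-1/2}\quad\text{for fixed unit }u .
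\end{equation}
The Marcinkiewicz--Zygmund inequality gives the claim for fixed $u$, and summing over a basis bounds $\|\xi\|$. If $u=x_i$, the $i$-th summand adds a term of size $m^{-1/2}\le\tau$.

For fixed $w$ and $u$, the variable $\sigma''(w^\top x_i)(u^\top x_i)^2$ has sub-exponential norm $O(1/d)$. Bernstein's inequality and a net of size $e^{O(d\log d)}$ give $\|\nabla^2(g_\rho-\E g_\rho)\|\prec\sqrt{n/d}$ uniformly.

It remains to bound $\sum_i\rho_i\,\pi(x_i)$, where $\pi=\Pl[\sigma''(w^\top x)(u^\top x)^2]$. By rotation invariance, $\pi$ is a polynomial of degree at most $\ell$ in two orthonormal coordinates of $\sqrt d\,x$. Its $L^2$ norm is $O(1/d)$, hence so are its coefficients. For $q\le\ell$ the tensor $\sM_q(\rho)$ has mean zero. Symmetrization, Hoeffding's inequality, a net of size $e^{O(d)}$ and Lemma \ref{lem:data}(b) bound its injective norm by $O_\prec(\sqrt{d\cdot n/d^q})$. Thus $|\sum_i\rho_i\pi(x_i)|\prec\sqrt{nd}/d$, uniformly in $w$ and $u$.
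\end{proof}

The next lemma is the main estimate. Although $\|\xi\|$ may be large, differentiating $\nabla g_v$ in the direction $\xi$ gains a factor $\tau\chi$, for all $v$ at once.

\begin{lemma}\label{lem:key}
Let $\phi$ be a derivative of $\sigma$ of order at least two. For integers $p\ge0$ and $q\ge1$, put
\[
F^\phi_{p,q}(w)=\int\phi(w^\top x)\,(\xi(w)^\top x)^p\,x^{\otimes q}\,dv .
\]
For every $b<\infty$, uniformly in $v$,
\[
(\E_w\|F^\phi_{0,q}\|_F^b)^{1/b}\lesssim[v],\qquad (\E_w\|F^\phi_{p,q}\|_F^b)^{1/b}\prec\tau\chi[v]\quad(p\ge1).
\]
The first bound holds on the event of Lemma \ref{lem:data}, and also for $\phi=\sigma'$.
\end{lemma}

\begin{proof}
\textbf{(1) Reduction to means.} For $q\ge L':=\max(L,2\ell+2)$, Lemma \ref{lem:data}(a) gives
\begin{equation}\label{eq:largeq}
\|F_{p,q}^\phi\|_F\lesssim\big(\max_i|\xi^\top x_i|+\|\xi\|/\sqrt d\,\big)^p[v],
\end{equation}
and Lemma \ref{lem:xi} applies. For smaller $q$ we use the Gaussian Poincar\'e inequality for Hilbert space valued maps \cite{Pis}. It bounds the $L^b$ norm of $\|F-\E F\|_F$ by $C_b$ times that of $\|\nabla F\|_F$. Here
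\[
\nabla F^\phi_{p,q}=F^{\phi'}_{p,q+1}+p\,F^\phi_{p-1,q+1}\nabla\xi .
\]
The Gaussian $L^b$ norms of $\|\nabla\xi\|$ are $\prec\tau$, since the region $\|w\|>d$ contributes an exponentially small amount. By induction, upward in $p$ and downward in $q$, it suffices to bound $\|\E_wF^\phi_{p,q}\|_F$. For $p=0$ the mean is $\E\phi(G)\,\sM_q(v)$, whose norm is $\lesssim\|v\|_K$ because $c_q\neq0$.

For $p\ge1$ the mean is $\int\eta(x)x^{\otimes q}dv$, where $\eta(x)=\E_w[\phi(w^\top x)(\xi(w)^\top x)^p]$. Write $\eta=\bar\eta+\eta'$, where $\bar\eta(x)$ is the expectation over the training data with $x$ held fixed.

\textbf{(2) The averaged part.} Fix $w$. The expectation of $(\xi(w)^\top x)^p$ is a combination, with bounded coefficients, of products of the polynomials
\[
\pi_j(x)=nm^{-j/2}\,\E(\psi_1^\top x)^j,\qquad j\ge2 .
\]
We claim that, on the sphere, each $\pi_j$ can be written with coefficient tensors of Frobenius norm $O(\tau)$. By \eqref{eq:psi}, $\|\E\psi_1^{\otimes j}\|_F^2=\E(\psi_1^\top\psi_2)^j\lesssim d^{-j/2}$. This proves the claim for $j\ge3$, because $n\le md\le m^2$.

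For $j=2$, rotation invariance gives $\psi(w,x)=\alpha_1u_1+\alpha_2u_2$. Here $u_1=w/\|w\|$, and $u_2$ is the direction of the projection of $x$ onto $w^\perp$, which is uniform on the unit sphere of $w^\perp$. By \eqref{eq:psi}, $\alpha_1=O(d^{-1/2})$ and $\alpha_2=O(1)$ in every $L^b$. If $A$ is symmetric and traceless with $\|A\|_F=1$, then $u_1^\top Au_2=O(d^{-1/2})$ and $u_2^\top Au_2=O(1/d)$ in every $L^b$. Hence $\E[\rho_1^2\psi^\top A\psi]=O(1/d)$. Also $\|\E\rho_1\psi\|^2=O(1/d)$. So $\E\psi_1\psi_1^\top=c\Id+A'$ with $|c|+\|A'\|_F\lesssim1/d$. Since $x^\top x=1$, the claim follows.

Frobenius norms multiply under tensor products. So the expectation of $(\xi(w)^\top x)^p$ equals $\sum_{j\le p}\langle S_j(w),x^{\otimes j}\rangle$ with $\|S_j\|_F\lesssim\tau$. The case $p=0$ now gives
\[
\Big\|\int\bar\eta\,x^{\otimes q}dv\Big\|_F\le\sum_{j\le p}\E_w\big[\|S_j\|_F\|F^\phi_{0,q+j}\|_F\big]\lesssim\tau[v].
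\]

\textbf{(3) The fluctuation.} Fix $x$, and let $\xi^{(1)},\eta^{(1)}$ be defined without $\psi_1$. By the binomial formula and \eqref{eq:psi}, in every $L^b$,
\[
\eta(x)-\eta^{(1)}(x)=\frac p{\sqrt m}\Big(\rho_1\Pg\varphi(x_1)-\E_{x_1,y_1}[\rho_1\Pg\varphi(x_1)]\Big)+O\Big(\frac1{md}\Big).
\]
Here $\varphi(x')=\E_w[U(w)\sigma'(w^\top x')]\,x^\top x'$ and $U(w)=\phi(w^\top x)(\xi^{(1)}(w)^\top x)^{p-1}$. The function $\varphi$ is independent of $(x_1,y_1)$. Its norm in the reproducing kernel Hilbert space of $K$ is at most $(\E_wU^2)^{1/2}$, which has bounded moments. By Lemma \ref{lem:data}(e) and $m\ge d^\ell$, the difference above is $O(m^{-1/2}d^{-(\ell+1)/2})$ in every $L^b$. Burkholder's inequality for the Doob martingale gives
\[
\eta'(x)=O\big(\sqrt{n/m}\;d^{-(\ell+1)/2}\big)\quad\text{in every }L^b .
\]
Resampling $\psi_i$ changes $\eta(x_i)$ by $O(m^{-1/2})$ in every $L^b$, so $\max_i|\eta'(x_i)|\prec\chi m^{-1/2}$. By Lemma \ref{lem:data}(a),
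\[
\Big\|\int\eta'x^{\otimes q}dv\Big\|_F\lesssim\sqrt{n/d}\,\max_i|\eta'(x_i)|\,\|(v_i)\|+d^{-1/2}\|\eta'\|_{L^4}\|h\|_{L^4}\prec\tau\chi[v].\qedhere
\]
\end{proof}

Let $\xi_j=\xi(w_j^0)$ and $\Xi=(a_j\xi_j)_{j\le m}$. Define the convex sets and seminorms
\begin{gather*}
\cB_j=\{w_j^0+s\xi_j+\delta:\ |s|\le T,\ \|\delta\|\le\log d\},\\
N_j(v)=\sup_{w\in\cB_j}\Big(\sum_{q=1}^{\ell+1}\|\nabla^qg_v(w)\|_F+\frac{\|\nabla^2g_v(w)\xi_j\|}{\tau\chi}\Big).
\end{gather*}

\begin{prop}\label{prop:N}
\begin{enumerate}[(a)]
\item If $v$ depends only on the data and on the neurons other than $j$, then $N_j(v)\prec[v]$. This holds simultaneously for polynomially many pairs $(j,v)$.
\item Uniformly in $v\in\R^{2n}$, $\ \max_jN_j(v)\prec\tau\sqrt m\,\|v\|$ and $\frac1m\sum_jN_j(v)^2\prec\|v\|_K^2$.
\item $\|\tilde K^{-1/2}\tilde H_0\tilde K^{-1/2}-\Id\|\prec\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
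We work on the event that $|w_j^{0\top}x_i|\le\log d$ and $|\xi_j^\top x_i|+\|\xi_j\|/\sqrt d\le d^\eps\tau$ for all $i,j$. Expand each term of $N_j$ in $\delta$ to order $L'$. As in \eqref{eq:largeq}, the remainder is $\prec[v]$. Then expand in $s\xi_j$. Each order gains the small factor $d^\eps T\tau$, so after a bounded number of terms the remainder is at most $[v]$. Thus
\[
N_j(v)^2\prec[v]^2+Q_j(v),\qquad Q_j(v)=\sum_{q=1}^{C}\|\nabla^qg_v(w_j^0)\|_F^2+\sum_{p,q=1}^{C}\frac{\|\nabla^{p+q}g_v(w_j^0)[\xi_j^{\otimes p}]\|_F^2}{(\tau\chi)^2}.
\]
Part (a) follows from Lemma \ref{lem:key} and Markov's inequality with a large exponent. Given the data, the $Q_j$ are i.i.d.\ positive semidefinite quadratic forms on $\R^{2n}$, with $\E Q_j(v)\prec\|v\|_K^2$. On the above event, Lemma \ref{lem:data}(a) gives $Q_j(v)\prec(n/d)\|v\|^2=\tau^2m\|v\|^2$. The matrix Chernoff inequality \cite{Tro}, applied to the truncated forms, gives (b). The matrix Bernstein inequality with the same bound on the summands gives (c), as in \cite{MZ}.
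\end{proof}

Suppose $w_j,w_j'\in\cB_j$ and $w_j-w_j'=s_j\xi_j+\delta_j$. Integrating along segments and using (b), we get for all $v\in\R^{2n}$
\begin{equation}\label{eq:Jlip}
\|(\tilde J(W)-\tilde J(W'))^\top v\|\prec\max_j\big(|s_j|\tau\chi+\|\delta_j\|\big)\,\|v\|_K .
\end{equation}

Let $K_>$ be the part of $K$ carried by the harmonics of degree above $\ell$, and let $\nu=K_>(x,x)=O(1)$. Let $\Omega=(a_jm^{-1/2}\nabla g_{\omega_1}(w_j^0))_j$. Moving the weights along $\Xi$ fits the residual $\hat\rho$ at rate $\nu$, in the following sense.

\begin{lemma}\label{lem:eig}
Uniformly in $W\in\prod_j\cB_j$, we have $J(W)\Xi+J_0\Omega-\nu\hat\rho=q_1+q_2$, where
\[
\|q_1\|_{K^{-1}}\prec\chi\big(\tau\sqrt n+\tau\sqrt m+d^{\ell/2}\big),\qquad \|q_2\|\prec\chi\big(nd^{-(\ell+1)/2}+\chi d^{\ell/2}\big).
\]
The same holds after deleting any set of at most $1/\tau$ neurons.
\end{lemma}

\begin{proof}
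By \eqref{eq:split}, $J_0^\top\hat\rho=\Xi+\Omega+\Omega'$ with $\|\Omega'\|\prec[\omega_2]$. Since $K\hat\rho=K_>\hat\rho$, we may take
\[
q_1=(J(W)-J_0)\Xi-J_0\Omega'+(H_0-K)\hat\rho,\qquad q_2=(K_>-\nu)(\rho-\Pi\rho).
\]
For the first term,
\[
|\langle v,(J(W)-J_0)\Xi\rangle|\le\frac{\tau\chi}{\sqrt m}\sum_jN_j(v)\|w_j-w_j^0\|\prec\tau\chi(\sqrt m+\sqrt n)\|v\|_K .
\]
The other two terms of $q_1$ are bounded by \eqref{eq:omega} and Proposition \ref{prop:N}(c). Deleting $1/\tau$ neurons changes $H_0$ by $O_\prec(\tau)$, so these bounds survive.

The $i$-th entry of $(K_>-\nu)\rho$ is $\sum_{l\ne i}K_>(x_i,x_l)\rho_l$. Given $x_i$, its mean has $L^2$ norm $O(n/d^{\ell+1})$ and its variance is $O(n/d^{\ell+1})$. Finally, $\|(K_>-\nu)\Pi\rho\|\prec\chi^2d^{\ell/2}$ by Lemma \ref{lem:data}(d).
\end{proof}

\section{Stability and leave-one-out estimates}\label{sec:stab}

Put
\[
s(t)=\int_0^te^{-\nu t'}dt',\qquad e(t)=r(t)-\dot s(t)\hat\rho,\qquad \beta(t)=m^{-1/2}\max_jN_j(e(t)).
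\]
Then $e(0)=\Pi y$ and
\begin{equation}\label{eq:edot}
\dot e=-H_te-\dot s\,(H_t-\nu)\hat\rho .
\end{equation}
The function $\beta$ controls the force that $e$ exerts on each neuron. Proposition \ref{prop:N}(a) does not apply to it directly, since $e$ depends on all the neurons. We remove this dependence by comparing trajectories. In the first lemma, a common set of neurons may be deleted from $W$ and $W'$, and $J'=J(W')$.

\begin{lemma}\label{lem:stab}
Let $W,W'$ be paths in $\prod_j\cB_j$ on $[0,t_1]\subset[0,T]$ with $W(0)=W'(0)$. Let $r,r'$ be paths in $\R^n$ and $u=r-r'$. Suppose $J'J'^\top\succeq cK$ and
\[
\dot W=J^\top r,\qquad\dot W'=J'^\top r'+p,\qquad u+f_W(X)-f_{W'}(X)=Q_1+Q_2,\qquad Q_1(0)=0 .
\]
Suppose that the Hessians of $m^{-1/2}g_r$ and $m^{-1/2}g_{r'}$ have norm at most $\alpha(t)$ on each segment $[w_j,w_j']$, and that for some $M\ge1$
\begin{equation}\label{eq:alpha}
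\|\dot w_j-a_j\dot s\xi_j\|\le\alpha_1(t),\qquad\int\alpha\lesssim1,\qquad T\int(\alpha^2+\alpha_1^2)\prec M^2 .
\end{equation}
Let $D_1^2=T\int(\|p\|^2+\|\dot Q_1\|_{K^{-1}}^2)$ and $D_2=\sqrt T\,(\|Q_2(0)\|+\int\|\dot Q_2\|)$. Then
\[
\mathcal E:=\Big(T\sup\|u\|^2+T\int\|u\|_K^2\Big)^{1/2}\prec M^2D_1+MD_2 .
\]
\end{lemma}

\begin{proof}
Let $\Delta=W-W'$. By Taylor's formula, replacing $J\Delta$ and $J'\Delta$ by $f_W(X)-f_{W'}(X)$ changes $\langle J\Delta,r\rangle$ and $\langle J'\Delta,r'\rangle$ by at most $\frac12\alpha\|\Delta\|^2$ each. Hence
\[
\tfrac12\tfrac d{dt}\|\Delta\|^2\le\langle Q_1+Q_2-u,u\rangle+\alpha\|\Delta\|^2+\|p\|\|\Delta\| .
\]
We have $\langle Q_2-u,u\rangle\le\|Q_2\|^2\le D_2^2/T$ and $\langle Q_1,u\rangle\le D_1\|u\|_K$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:Delta}
\sup\|\Delta\|^2\lesssim D_1^2+D_2^2+D_1\mathcal E .
\end{equation}
Next, $\dot u=\dot Q_1+\dot Q_2-(J-J')\dot W-J'\dot\Delta$ and $\dot\Delta=J'^\top u+(J-J')^\top r-p$. Here $\|(J-J')^\top r\|\le\alpha\|\Delta\|$. By Proposition \ref{prop:N}(b),
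\[
|\langle u,(J-J')\dot W\rangle|\le\frac{\tau\chi+\alpha_1}{\sqrt m}\sum_jN_j(u)\|\Delta_j\|\prec(\tau\chi+\alpha_1)\|u\|_K\|\Delta\| .
\]
Using $\|J'^\top u\|^2\ge c\|u\|_K^2$ and Young's inequality, we obtain
\[
\tfrac d{dt}\|u\|^2+c\|u\|_K^2\le2\|u\|\|\dot Q_2\|+O_\prec\big(\|p\|^2+\|\dot Q_1\|_{K^{-1}}^2+(\alpha+\alpha_1+\tau\chi)^2\|\Delta\|^2\big).
\]
So $\mathcal E\prec D_1+D_2+M\sup\|\Delta\|$. Together with \eqref{eq:Delta}, this proves the lemma.
\end{proof}

Let $S$ be the set of neurons whose initial weight lies in a given deterministic set; it will be empty in Section \ref{sec:upper}. Let $W^{(j)}$ and $r^{(j)}$ be the gradient flow and the residual of the network \eqref{eq:net} with the terms in $S\cup\{j\}$ deleted. They do not depend on $w_j^0$.

\begin{lemma}\label{lem:loo}
Let $\theta\le1$. Suppose that the gradient flow has the following properties on $[0,t_1]\subset[0,T]$.
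\begin{enumerate}
\item For $j\notin S$, the ball of radius $\theta$ about $w_j(t)$ lies in $\cB_j$, the Hessian of $m^{-1/2}g_r$ has norm at most $\alpha$ on this ball, and \eqref{eq:alpha} holds.
\item With $S$ deleted, $JJ^\top\succeq cK$ for all weights in these balls.
\item For every $j$, the contribution of $S\cup\{j\}$ to $f_t(X)$ traces a path of length $\prec\tau\Lambda$ in $\R^n$.
\end{enumerate}
If $TM\tau^2\Lambda/\theta$ is small, then on $[0,t_1]$ each $W^{(j)}$ stays in these balls, and
\[
\|r-r^{(j)}\|\prec M\tau\Lambda,\qquad\beta(t)\prec m^{-1/2}\|e(t)\|_K+M\tau^2\Lambda .
\]
\end{lemma}

\begin{proof}
Let $u=r-r^{(j)}$, $\Delta_l=w_l-w_l^{(j)}$ and $\theta_1=TM\tau^2\Lambda$. Stop when $T\tau\|u\|=\sqrt{\theta\theta_1}$ or some $\|\Delta_l\|=\theta$. Until then, Proposition \ref{prop:N}(b) gives
\[
\tfrac d{dt}\|\Delta_l\|\le\alpha\|\Delta_l\|+O_\prec(\tau\|u\|).
\]
So $\|\Delta_l\|\prec\sqrt{\theta\theta_1}$, and the second stopping condition is not met.

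The Hessian of $m^{-1/2}g_{r^{(j)}}$ is at most $\alpha+O_\prec(\tau\|u\|)$ on the balls. Deleting neuron $j$ changes $JJ^\top$ by $O_\prec(\tau^2)$. So Lemma \ref{lem:stab} applies with $p=Q_1=0$ and with $-Q_2$ equal to the contribution of $S\cup\{j\}$. It gives $\|u\|\prec M\tau\Lambda$. Thus $T\tau\|u\|\prec\theta_1$, and the first stopping condition is not met either.

The vector $e-u=r^{(j)}-\dot s\hat\rho$ is independent of $w_j^0$. By \eqref{eq:energy} it is Lipschitz in $t$ with a polynomial constant, so Proposition \ref{prop:N}(a) may be applied on a fine grid of times. Hence
\[
N_j(e)\le N_j(e-u)+N_j(u)\prec\|e-u\|_K+\tau\sqrt m\,M\tau\Lambda .
\]
Since $\|u\|_K\lesssim\tau\sqrt m\|u\|$, the bound on $\beta$ follows.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Theorem \ref{thm:general}}\label{sec:upper}

Since $c\Id\preceq K\preceq d^C\Id$, we have $\int_0^\infty\|Ke^{-tK}\|\,dt\lesssim\log d$. So by Duhamel's formula, a solution of $\dot u=-Ku+q$ satisfies
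\begin{equation}\label{eq:duh}
\int_0^{t}\|u\|_K\prec\|u(0)\|_{K^{-1}}+\int_0^{t}\|q\|_{K^{-1}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
First let $\kappa\notin\mathbb Z$, and take $\ell=\lfloor\kappa\rfloor$ and $T=\log^2d$. Then $\chi\le2$. Put $\Lambda=1+\sqrt{n/m}$. Since $m_*\ge n/\sqrt d$, we have
\begin{equation}\label{eq:ds}
\tau\Lambda+m^{-1/2}\big(nd^{-(\ell+1)/2}+d^{\ell/2}\big)\prec\delta_* .
\end{equation}
Fix a small $\eps>0$, and let $\theta=d^\eps\delta_*$ and $M=d^\eps\Lambda$. Write $w_j=w_j^0+a_js\xi_j+\delta_j$. Let $t_1$ be the first time at which $\int\beta=\theta$, or $T\int\beta^2=M^2$, or $\max_j\|\delta_j\|=1$, or $t=T$. We show that $t_1=T$.

\textbf{(1) The neurons and the kernel.} By \eqref{eq:split}, \eqref{eq:omega}, \eqref{eq:ds}, Lemma \ref{lem:xi} and Proposition \ref{prop:N}(a), for $w\in\cB_j$,
\begin{equation}\label{eq:forceA}
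\|m^{-1/2}\nabla g_{\hat\rho}(w)-\xi_j\|+m^{-1/2}\|\nabla^2g_{\hat\rho}(w)\|\prec\delta_* .
\end{equation}
Hence $\|\dot\delta_j\|\le\beta+O_\prec(\delta_*)$, and $\|\delta_j\|\le2\theta$ on $[0,t_1]$. By \eqref{eq:Jlip} and Proposition \ref{prop:N}(c),
\begin{equation}\label{eq:rel}
\|\tilde K^{-1/2}\tilde H(W')\tilde K^{-1/2}-\Id\|\prec\theta\qquad\text{whenever }\max_j\|w_j'-w_j(t)\|\le\theta .
\end{equation}

\textbf{(2) The residual.} Write $(H_t-\nu)\hat\rho=J_t(J_t^\top\hat\rho-\Xi)+(J_t\Xi-\nu\hat\rho)$. By \eqref{eq:forceA}, Lemma \ref{lem:eig} and $\|\Omega\|\prec[\omega_1]$, its $K^{-1}$-norm is $\prec\delta_*\sqrt m$. Lemma \ref{lem:data}(d) gives $\|\Pi y\|_{K^{-1}}\lesssim d^{\ell/2}$. Apply \eqref{eq:duh} to \eqref{eq:edot}, treating $(H_t-K)e$ as a forcing term:
\[
\int_0^{t_1}\|e\|_K\prec\delta_*\sqrt m+\theta\int_0^{t_1}\|e\|_K .
\]
So $\int\|e\|_K\prec\delta_*\sqrt m$. Also $\int\|r\|_K^2\lesssim\int r^\top H_tr\le\|y\|^2$, and therefore $\int\|e\|_K^2\prec n$.

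\textbf{(3) Closing the argument.} By (1), the hypotheses of Lemma \ref{lem:loo} hold with $S=\emptyset$ and $\alpha=\alpha_1=\beta+O_\prec(\delta_*)$. Indeed, each neuron travels a length $\prec\Lambda$, and $TM\tau^2\Lambda\prec\theta\delta_*$. The lemma and (2) give $\int\beta\prec\delta_*$ and $T\int\beta^2\prec\Lambda^2$. Hence $t_1=T$.

Now $\|r(T)\|\le e^{-cT}\|y\|$ is smaller than every power of $d$. While $H_t\succeq c\Id$ we have $\frac d{dt}\|r\|\le-\sqrt c\,\|\dot W\|$, so the path after time $T$ has length $O(\|r(T)\|)$. Thus \eqref{eq:rel} holds for $\tilde H_t$ at all times. Since $\eps$ is arbitrary and $\delta_*\prec\sqrt{n/m}$, parts (i) and (ii) follow.

\textbf{(4) The predictor.} The difference $u=r-r^K$ solves $\dot u=-Ku-(H_t-K)r$ with $u(0)=0$. Hence $\|u\|^2\prec\delta_*^2\int\|r\|_K^2\lesssim\delta_*^2n$. By \eqref{eq:duh}, $\int\|r\|_K\prec\sqrt n$ and $\int\|u\|_K\prec\delta_*\sqrt n$.

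Let $\varphi_t=f_t-f_t^K$. Its vector of values on the $2n$ points has time derivative $(\tilde H_t-\tilde K)r+\tilde Ku$. So this vector has $\tilde K^{-1}$-norm $\prec\delta_*\sqrt n$, and its first $n$ entries form $-u$. Lemma \ref{lem:split} gives
\begin{equation}\label{eq:test}
\sup_{t\ge0}\frac1n\sum_{i>n}\varphi_t(x_i)^2\prec\delta_*^2 .
\end{equation}

To pass to $L^2$, we need a crude moment bound. We have $\|W-W^0\|\prec\sqrt n$, so Taylor's formula and the Cauchy--Schwarz inequality give $\|f_t\|_{L^b}\prec\sqrt{n/d}+n/(d\sqrt m)\lesssim\sqrt{n/d}$ for every $b$. The same bound holds for $f_t^K(x)=\E_w[\sigma'(w^\top x)\nabla g_v(w)^\top x]$, where $v=\int_0^tr^K$ has $\|v\|_K\lesssim\sqrt n$. Truncation yields $\|\varphi_t\|_{L^4}^4\le nd^{\eps-1}\|\varphi_t\|_{L^2}^2+d^{-2}$.

Choose $t$, independently of the test points, so that $\|\varphi_t\|_{L^2}$ is at least half its supremum. If $\|\varphi_t\|_{L^2}^2\ge d^{2\eps-1}$, then by Chebyshev's inequality the average in \eqref{eq:test} exceeds $\frac12\|\varphi_t\|_{L^2}^2$ with conditional probability $1-o(1)$. This proves (iii).

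\textbf{(5) Integer $\kappa$.} Now $\mu>\kappa$, and no noise field is needed. Set $\hat\rho=0$, $\xi=0$ and $\chi=1$, so that $e=r$. Keep only the derivatives of orders one and two in $N_j$. Proposition \ref{prop:N} then uses only the case $p=0$ of Lemma \ref{lem:key}, for vectors $v$. Since $\|e(0)\|_{K^{-1}}\prec\sqrt n\prec\delta_*\sqrt m$, steps (1)--(4) apply with $\Lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We follow step (5), with $\prec$ defined through powers of $n$ and with $\tau=\delta_*=\sqrt{n/m}$. A neuron is now a pair $(a,w)$, initially standard Gaussian in $\R^{d+1}$. Put $g_v(a,w)=a\sum_iv_i\sigma(w^\top x_i)$. The flow has the same form as before, with all signs equal to one, and $\|v\|_K^2=\E\|\nabla g_v\|^2$.

The proof of \eqref{eq:test} in step (5) used only the following facts, which remain true.
\begin{itemize}
\item By Gershgorin's theorem, $\|\sM_q(v)\|_F\asymp\|v\|$ for $q\ge L:=\lceil2/c\rceil+2$. Some $c_q$ with $q\ge L$ is nonzero, so $c'\Id\preceq\tilde K\preceq C'\tau^2m\Id$.
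\item For $q>L$, $\|\nabla^qg_v\|_F\lesssim(1+|a|)\|v\|$. For all $q\ge1$, the Hermite expansion of $\nabla g_v$ gives $\|\E\nabla^qg_v\|_F\lesssim\|v\|_K$. So the Poincar\'e iteration bounds every moment of $\|\nabla^qg_v\|_F/\|v\|_K$.
\item On $\cB_j$, $\|\nabla^qg_v\|_F\prec\sqrt n\|v\|=\tau\sqrt m\|v\|$.
\end{itemize}
Lemma \ref{lem:split} holds for any i.i.d.\ unit vectors. So \eqref{eq:rel} and \eqref{eq:test} hold, and they are the assertions of the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{The signal}
We use Sections \ref{sec:noise} and \ref{sec:stab} with $\ell=k-1$, so that $\rho=y$. The hypotheses imply $k-1<\mu<\min(k,2\kappa-k)$. Changing the signs of $\sigma$ and of all $a_j$ if needed, we assume $c_k>0$. The Funk--Hecke and Rodrigues formulas give
\begin{equation}\label{eq:FH}
\int f^*(x)\sigma(w^\top x)\,dx=d^{-k/2}\,\Gamma\Big(\frac{\|w\|^2}d\Big)P(w),\qquad
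\Gamma(R)=\frac{d^k\,\E\sigma^{(k)}(\sqrt{Rd}\,\vartheta)}{d(d+2)\cdots(d+2k-2)},
\end{equation}
where $\vartheta$ is a coordinate of a uniform point of $\mathbb S^{d+2k-1}$. Thus $\Gamma(1)\to c_k$, and $\Gamma$ is bounded in $C^2[\frac18,4]$. Put
\[
\lambda=\frac{\Gamma(1)\,n}{\sqrt{md^k}} .
\]
The horizon will satisfy $\lambda T=d^{o(1)}$. Then all of
\begin{equation}\label{eq:small}
\tau,\qquad T\chi^2,\qquad d^{\ell}/m,\qquad T\chi\tau\sqrt{n/m},\qquad T\tau^2\sqrt d
\end{equation}
are small. Indeed, $T\chi^2\prec T+\sqrt{m/d^k}$, and the last two quantities are $\prec\tau+\sqrt{d^\ell/m}$. Below, $c>0$ in $d^{-c}$ is a sufficiently small exponent depending on $\kappa$ and $\mu$.

The function $f^*$ is an eigenfunction of the kernel with eigenvalue $O(d^{-k})$. So for $t\le T$,
\[
|\langle f_t^K,f^*\rangle|\lesssim d^{-k}\int_0^ty^\top e^{-t'K}y\,dt'\lesssim Tn/d^k,
\]
which is small. This is the first assertion of the theorem.

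\begin{lemma}\label{lem:force}
Let $w=w_j^0+s\xi_j+\delta$ with $|s|\le T$ and $\|\delta\|\le\sqrt d/2$. Put $V=z(w_j^0)+\delta$ and $Z=1+\|V\|$. Then, uniformly,
\begin{align}
\|m^{-1/2}\nabla g_{\hat\rho}(w)-\xi_j-\lambda\nabla P(V)\|&\lesssim\lambda\big(d^{-c}+Z/\sqrt d\,\big)Z^{k-1},\label{eq:force}\\
\|\nabla g_v(w)\|&\prec\big(N_j(v)+\chi\|(v_i)\|+d^{-k/2}\|h\|_{L^2}\big)Z^{k-1}.\label{eq:far}
\end{align}
If $\|\delta\|\le\log d$, then also $m^{-1/2}\|\nabla^2g_{\hat\rho}(w)\|\lesssim\lambda Z^{k-2}$.
\end{lemma}

\begin{proof}
Note that $\|\delta\|\prec Z$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:data}(b), the injective norm of $\nabla^kg_v$ is everywhere $\lesssim\chi\|(v_i)\|+d^{-k/2}\|h\|_{L^2}$. Taylor expansion about $w_j^0+s\xi_j$ gives \eqref{eq:far}.

For \eqref{eq:force} we use \eqref{eq:split}. Lemma \ref{lem:xi} gives $\|\xi(w)-\xi_j\|\prec\tau(Z+T\sqrt{n/m})$. By \eqref{eq:far}, $\omega_2$ contributes $O_\prec(\chi^2\sqrt{d^\ell/m}\,Z^{k-1})$. Both are admissible by \eqref{eq:small}. For $\omega_1$ we differentiate \eqref{eq:FH}, noting that $\|w\|^2/d=1+O(d^{-c}+Z/\sqrt d)$ and that $z(w)-z(V)$ is small. The Hessian bound follows from the same three terms.
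\end{proof}

The choice of $P$ makes the signal produce almost no output of low degree.

\begin{lemma}\label{lem:sym}
Let $\hat z_j\in\R^2$ and $\iota_j\in\{0,1\}$ be given by a deterministic function of $(z(w_j^0),a_j)$, with $|\hat z_j|\lesssim|z(w_j^0)|$. Suppose their joint law is invariant under rotation of $\hat z_j$ by $\pi/k$. Put $\hat w_j=w_j^0+\hat z_j-z(w_j^0)$. Then the vector with entries
\[
\frac1{\sqrt m}\sum_j\iota_j\,\sigma'(\hat w_j^\top x_i)\,\nabla P(\hat z_j)^\top x_i,\qquad i\le n,
\]
has norm $\prec\chi\sqrt m$. This holds simultaneously for polynomially many such choices.
\end{lemma}

\begin{proof}
We have $|z(x_i)|\prec d^{-1/2}$. Given the data, each entry is a sum of independent terms, and deviates from its mean by $O_\prec(d^{-1/2})$ in every $L^b$. The deviations contribute $\sqrt{n/d}\le\sqrt m$.

The mean is $\sqrt m\,\varphi(z(x_i))$, where
\[
\varphi(z)=\E\big[\iota_1\,\sigma'\big(\hat z_1^\top z+\sqrt{1-|z|^2}\,G\big)\,\nabla P(\hat z_1)^\top z\big].
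\]
This function has bounded derivatives for $|z|\le\frac12$. Like $P$, it changes sign under rotation by $\pi/k$. No nonzero polynomial of degree below $k$ does so, hence $|\varphi(z)|\lesssim|z|^k$. The means contribute $O_\prec(\sqrt{mn/d^k})$.
\end{proof}

Define $\|q\|_\star=\inf\{\|q_1\|_{K^{-1}}+\sqrt T\|q_2\|:\ q=q_1+q_2\}$. By \eqref{eq:FH}, $\Omega_j=a_j\lambda\nabla P(w_j^0)+O(d^{-c}\lambda)$. Lemmas \ref{lem:eig} and \ref{lem:sym}, with \eqref{eq:small}, give
\begin{equation}\label{eq:defect}
\|J(W)\Xi-\nu\hat\rho\|_\star\le d^{-c}\lambda\sqrt m,\qquad W\in\textstyle\prod_j\cB_j .
\end{equation}
This remains true if we delete the neurons with $|z(w_j^0)|$ above a deterministic level, provided there are at most $1/\tau$ of them.

From now on, $\hat z_j(t)$ solves
\begin{equation}\label{eq:ideal}
\tfrac d{dt}\hat z_j=a_j\lambda\dot s\,\nabla P(\hat z_j),\qquad\hat z_j(0)=z(w_j^0).
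\end{equation}
We put $\zeta_j=\hat z_j-z(w_j^0)$, $\bar w_j=w_j^0+a_js\xi_j+\zeta_j$ and $\delta_j=w_j-\bar w_j$. Note that $\dot s=1-o(1)$ on $[0,T]$.

\subsection{The case $k=2$}
Here all neurons grow together, and we argue deterministically. We have $\nabla P(w)=Aw$ with $A=\operatorname{diag}(1,-1,0,\dots,0)$, so $\hat z_j=e^{a_j\lambda sA}z(w_j^0)$. Put
\[
E=e^{\lambda s},\qquad\eta=Em^{1/4}/\sqrt d,\qquad\bar\eta=\eta+d^{-c}.
\]
Define $T$ by $\eta(T)=\eta_0$, where $\eta_0$ is a small constant. Then $\lambda T\asymp\log d$, $\int_0^T\lambda\bar\eta\lesssim\eta_0$ and $\lambda mE^2\asymp n\eta^2$. We show that the bounds
\begin{equation}\label{eq:boot2}
\|\delta\|\le\sqrt m\,E,\qquad\max_j\|\delta_j\|\le\sqrt d\,\eta
\end{equation}
improve themselves by a factor $O(\eta_0)$, and hence hold on $[0,T]$. Implicit constants do not depend on $\eta_0$.

\textbf{(1) The Jacobian.} For any $W'$, let $b_i=\|\sigma'(W'x_i)-\sigma'(W^0x_i)\|^2/m$ and $B=\|\sum_ib_ix_ix_i^\top\|$. Then $\|J(W')-J_0\|^2\le B$. Since $\sigma'$ is bounded and Lipschitz, $\|b\|_\infty\lesssim1$ and
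\[
\|b\|^2\lesssim\frac1m\sum_ib_i\|(W'-W^0)x_i\|^2\le\frac Bm\|W'-W^0\|_F^2 .
\]
Lemma \ref{lem:data}(c) then gives $B\lesssim1+n\|W'-W^0\|_F^2/(md^2)$.

By Proposition \ref{prop:N}(c) and Lemma \ref{lem:data}, $\|(\Id-\Pi)J_0\|\prec\chi$ and $\|J_0^\top\Pi v\|\asymp\sqrt{n/d}\,\|\Pi v\|$. Put $R(W')=J(W')-\Pi J_0$. Since $\|\Xi\|\prec\sqrt n$, \eqref{eq:boot2} implies
\[
\|R(W')\|\lesssim\sqrt\lambda\,\bar\eta\quad\text{on the convex hull of }W^0,\ W^0+s\Xi\text{ and }W(t).
\]

\textbf{(2) The residual.} Since $1-\dot s=\nu s$,
\[
e=\Pi y+\int_0^s\big(\nu\hat\rho-J(W^0+s'\Xi)\Xi\big)ds'-\big(f_W(X)-f_{W^0+s\Xi}(X)\big).
\]
We have $\|(\Id-\Pi)K^{1/2}\|\prec\chi\le T^{-1/2}$, so $\|(\Id-\Pi)q\|\prec T^{-1/2}\|q\|_\star$. By \eqref{eq:defect} and (1), $\|(\Id-\Pi)e\|\lesssim\sqrt{\lambda m}\,\bar\eta E$. For $\Pi e=\Pi r$ we use
\[
\tfrac d{dt}\|\Pi r\|^2\le-\|J^\top\Pi r\|^2+\|R^\top(\Id-\Pi)r\|^2\le-\frac{n}{Cd}\|\Pi r\|^2+C\lambda n .
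\]
Since $\|\Pi y\|^2\prec d$, this gives $\|\Pi r\|^2\prec\lambda d$. As $d/m$ is small,
\[
\|e\|\lesssim\sqrt{\lambda m}\,\bar\eta E\asymp\sqrt n\,\eta\bar\eta .
\]

\textbf{(3) Single neurons.} Since $\sigma'$ is bounded, $m^{-1/2}\|\nabla g_e(w_j)\|\lesssim\tau\|e\|\lesssim\lambda\sqrt d\,\eta\bar\eta$. In \eqref{eq:force} we have $V=\hat z_j+\delta_j$ and $Z\lesssim\sqrt d\,\eta$. Hence
\[
\tfrac d{dt}\|\delta_j\|\le\lambda\dot s\|\delta_j\|+C\lambda\bar\eta\,\sqrt d\,\eta .
\]
Because $\dot\eta=\lambda\dot s\eta$, it follows that $\|\delta_j\|\lesssim\eta_0\sqrt d\,\eta$.

\textbf{(4) All neurons.} Summing the squares of \eqref{eq:force} and using $\|R^\top e\|\lesssim\lambda\bar\eta^2\sqrt mE$, we get
\[
\dot\delta=\lambda\dot s\,(a_jA\delta_j)_j+J_0^\top\Pi e+O(\lambda\bar\eta\sqrt m\,E).
\]
Let $\mathcal P$ be the orthogonal projection onto the range of $J_0^\top\Pi$. Then $\|\mathcal PU\|\asymp\sqrt{d/n}\,\|\Pi J_0U\|$. We bound the three terms of $\mathcal P\delta=\mathcal P(W-W^0)-s\mathcal P\Xi-\mathcal P\zeta$.
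\begin{itemize}
\item By (1) and \eqref{eq:energy}, $\|\Pi J_0(W-W^0)\|\lesssim\|f_W(X)\|+\sqrt{\lambda Tn}\prec\sqrt n$. So the first term is $\prec\sqrt d$.
\item We have $\Pi\hat\rho=0$ and $\|\Pi q\|\lesssim\sqrt{n/d}\,\|q\|_\star$. By \eqref{eq:defect}, the second term is $\prec d^{-c}\sqrt m$.
\item We have $\zeta_j=(\cosh\lambda s-1)z(w_j^0)+a_j\sinh(\lambda s)\nabla P(w_j^0)$. Lemma \ref{lem:sym} applies to the second part. The image of the first part under $J_0$ has mean zero because of the signs $a_j$, and its entries are $\prec Ed^{-1/2}$. So $\|J_0\zeta\|\prec\chi\sqrt mE$.
\end{itemize}
Thus $\|\mathcal P\delta\|/(\sqrt mE)$ is small. Applying $\Id-\mathcal P$ to the equation for $\dot\delta$ removes $J_0^\top\Pi e$. Gr\"onwall's inequality then gives $\|\delta\|\lesssim\eta_0\sqrt mE$. So \eqref{eq:boot2} holds on $[0,T]$, with the extra factor $O(\eta_0)$.

\textbf{(5) Conclusion.} At time $T$ we have $E\to\infty$, so $\sum_ja_jP(\hat z_j)=(\frac12+o(1))mE^2$. Also $\|w_j\|^2/d=1+O(\eta_0)$ and $\sum_j|z(w_j)-\hat z_j|^2\lesssim\eta_0^2mE^2$. By \eqref{eq:FH},
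\[
\langle f_T,f^*\rangle=\frac{\lambda mE^2}n\Big(\frac12+O(\eta_0)\Big)\asymp\eta_0^2 .
\]
This proves (a).

\subsection{The case $k\ge3$}
Now \eqref{eq:ideal} blows up in finite time, and the neurons with the largest $|z(w_j^0)|$ escape first. For a small constant $\eps>0$, define
\[
S=\{j:\ |z(w_j^0)|^2>2(1-\eps)\log m\},\qquad(k-2)\lambda T=\big(2(1-\tfrac\eps2)\log m\big)^{-(k-2)/2}.
\]
With probability tending to one, $1\le|S|\le2m^\eps$. Since $|\nabla P(z)|=|z|^{k-1}$, for $j\notin S$ we have $|\hat z_j|\lesssim|z(w_j^0)|$ on $[0,T]$.

Put $\Lambda=m^\eps\sqrt d$. By \eqref{eq:small}, we may fix $c$ and then $\eps$ so that the earlier bounds hold and
\[
|S|\le1/\tau,\qquad T\tau\chi+T\tau^2\Lambda\le d^{-c},\qquad\sqrt T(\tau\Lambda+d^{\ell/2})\le d^{-c}\sqrt m .
\]
Let $\theta=d^{-c/2}$. For $j\in S$ put $V_j=z(w_j^0)+w_j-w_j^0-a_js\xi_j$, and let $c_0$ be a small constant. Let $t_1$ be the first time at which $t=T$ or one of the following occurs:
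\begin{enumerate}[(A)]
\item $\|\delta_j\|=1$ for some $j\notin S$;
\item $T\int\beta^2=\theta^2$;
\item some neuron in $S$ has travelled a length $\sqrt d\log d$;
\item $\|V_j\|=c_0\sqrt d$ for some $j\in S$.
\end{enumerate}
We show that (D) occurs first. In steps (1)--(3) we work on $[0,t_1]$, and weights and Jacobians refer to the neurons outside $S$.

\textbf{(1) The neurons outside $S$.} Let $\alpha=C\lambda(\log d)^{(k-2)/2}+\beta$, so that $\int\alpha\lesssim1$. By Lemma \ref{lem:force}, $\alpha$ bounds the Hessians of $m^{-1/2}g_r$ and $m^{-1/2}g_{\hat\rho}$ within distance $2$ of $\bar w_j$. The same lemma gives $\|\dot\delta_j\|\le\alpha\|\delta_j\|+\beta+O_\prec(d^{-c}\lambda)$. So $\|\delta_j\|\lesssim\theta$, which excludes (A). Also, \eqref{eq:alpha} holds with $M=1$.

We next bound the kernel from below. Since $\lambda T\to0$, the flow map of \eqref{eq:ideal} tends to the identity in $C^1$ on every fixed disc. So on such a disc, the law of $\hat z_j$, restricted to $j\notin S$, has at least half the Gaussian density. By Lemma \ref{lem:key} with $p=0$ and $b=4$, and the Cauchy--Schwarz inequality, the event that $z(w)$ lies in a large fixed disc carries half of $\E_w\|\nabla g_v(w)\|^2$, for all $v\in\R^n$. Hence $\E H(W^0+\zeta)\succeq K/4$, given the data. The matrix Chernoff inequality on a grid of times, and then \eqref{eq:Jlip}, give $H(W')\succeq K/10$ whenever $\max_j\|w_j'-\bar w_j\|\lesssim\theta$.

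For $j\in S$ we have $\|w_j\|\le2\sqrt d$. Since $|\sigma'(t)|\lesssim1+|t|$ and $n\ge d^2$, Lemma \ref{lem:data}(b) shows that the Jacobian of neuron $j$ has norm $O(\tau)$. So Lemma \ref{lem:loo} applies, and
\begin{equation}\label{eq:betaB}
\beta\prec m^{-1/2}\|e\|_K+d^{-c}\lambda .
\end{equation}

\textbf{(2) The residual.} Rotating $\hat z_j$ by $\pi/k$ and changing the sign of $a_j$ preserves \eqref{eq:ideal}. So Lemma \ref{lem:sym} applies to $J(W^0+\zeta)\dot\zeta$, first on a grid of times and then at all times. With \eqref{eq:defect} and \eqref{eq:Jlip}, it gives
\begin{equation}\label{eq:defect2}
\|J(W')\dot{\bar W}-\nu\dot s\hat\rho\|_\star\prec\big(d^{-c}+\max_j\|w_j'-\bar w_j\|\big)\lambda\sqrt m,\qquad W'\in\textstyle\prod_j\cB_j .
\end{equation}
Apply Lemma \ref{lem:stab} with $W'=\bar W$ and $r'=\dot s\hat\rho$, so that $u=e$. By \eqref{eq:force}, $\|p\|\prec d^{-c}\lambda\sqrt m$. If $f_S$ denotes the contribution of $S$ to the output, then $Q=Q_1+Q_2$ satisfies
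\[
Q(0)=\Pi y,\qquad\dot Q=\nu\dot s\hat\rho-J(\bar W)\dot{\bar W}-\dot f_S(X).
\]
Split $\dot Q$ according to \eqref{eq:defect2}, and put $\Pi y$ and $f_S$ into $Q_2$. Then $D_1+D_2\prec d^{-c}\sqrt m$, and so
\begin{equation}\label{eq:eB}
T\sup\|e\|^2+T\int\|e\|_K^2\prec d^{-2c}m .
\end{equation}
By \eqref{eq:betaB}, this excludes (B).

\textbf{(3) A pointwise bound.} The last stage of the escape is very fast, so we need to bound $\beta$ at each time. Let $W',r'$ be the gradient flow with $S$ deleted, with kernel $H'_t$, and let $e'=r'-\dot s\hat\rho$. By Lemma \ref{lem:loo}, $\|w'_j-\bar w_j\|\lesssim\theta$ and $\|e-e'\|\prec\tau\Lambda$. By \eqref{eq:edot}, \eqref{eq:force} and \eqref{eq:defect2},
\[
\dot e'=-H_t'e'+q,\qquad\|q\|_\star\prec\theta\lambda\sqrt m .
\]
For $t'\in[(1-\theta)t,t]$, \eqref{eq:Jlip} gives $\|K^{-1/2}(H'_{t'}-H'_t)K^{-1/2}\|\prec\theta$. Since $H_t'\succeq K/10$, for $b>0$ we have
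\[
\|e^{-bH_t'}v\|_K\lesssim b^{-1/2}\|v\|,\qquad\|e^{-bH_t'}v\|_K\lesssim\min(b^{-1},d^C)\|v\|_{K^{-1}} .
\]
Use Duhamel's formula on $[(1-\theta)t,t]$ with the fixed matrix $H_t'$. For $F=\sup_{t\le t_1}\sqrt t\,\|e'(t)\|_K$, it yields
\[
F\prec\theta^{-1/2}\sup\|e'\|+\theta F+\sqrt T\,\theta\lambda\sqrt m .
\]
By \eqref{eq:eB}, $F\prec\sqrt T\,\theta\lambda\sqrt m$. Since $\|e-e'\|_K\prec\tau^2\Lambda\sqrt m$, \eqref{eq:betaB} gives $\beta(t)\prec\theta\lambda\sqrt{T/t}$.

\textbf{(4) The neurons in $S$.} Fix $j\in S$, and write $V=V_j$, $z=z(V)$ and $Z=1+\|V\|$. By Lemma \ref{lem:force}, step (3) and \eqref{eq:eB},
\begin{equation}\label{eq:V}
\dot V=a_j\lambda\dot s\nabla P(V)+O\Big(\lambda\big(\sqrt{\theta T/t}+Z/\sqrt d\,\big)Z^{k-1}\Big).
\end{equation}
In complex notation $\nabla P=\bar z^{k-1}$. Without the error term, $V-z$ is constant and $Y=a_jz^k$ solves $\dot Y=k\lambda\dot s|Y|^{2-2/k}$. In particular $Y$ moves to the right along a horizontal line.

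Until $\|V\|$ first reaches $\log d$, the errors in these equations have integral $o(1)$. Suppose this level is reached. Since $|z(0)|\lesssim\sqrt{\log d}$, it is reached at a time $t\gtrsim T$. At that time $\|V-z\|=o(1)$, and both $|\Im Y|$ and $-\Re Y$ are at most $|Y(0)|+o(1)=o(|Y|)$. So $V$ lies in the cone
\[
\mathcal C=\{|\Im Y|\le\Re Y,\ \|V-z\|\le|z|\}.
\]
From then on, the error in \eqref{eq:V} is $O(c_0)$ times the main term as long as $V\in\mathcal C$. For small $c_0$, both $\Re Y-|\Im Y|$ and $|z|-\|V-z\|$ increase, so $V$ stays in $\mathcal C$. Moreover,
\[
\|\dot V\|\asymp\tfrac d{dt}|z|\asymp\lambda|z|^{k-1}.
\]
So the neuron travels a total length $O(\sqrt d)$, which excludes (C). This stage lasts at most $O(\lambda^{-1}(\log d)^{2-k})=o(T)$.

With probability tending to one, some neuron has $|z(0)|^2\ge2(1-\frac\eps4)\log m$ and $|\arg Y(0)|\le1/\log d$, since the expected number of such neurons is of order $m^{\eps/4}/\log d$. Comparing $\Re Y$ with the solution of the scalar equation, this neuron reaches $\|V\|=\log d$ by the time
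\[
(1+o(1))\Big(\frac{1-\eps/2}{1-\eps/4}\Big)^{(k-2)/2}\,T,
\]
unless $t_1$ comes earlier. Hence $t_1\le(1-c')T$ for a constant $c'>0$, and (D) occurs at $t_1$. The neuron concerned has $V\in\mathcal C$, so
\begin{equation}\label{eq:aligned}
\|w_j(t_1)\|\le2\sqrt d,\qquad|z(w_j(t_1))|\gtrsim\sqrt d,\qquad a_jP(w_j(t_1))\gtrsim d^{k/2}.
\end{equation}
This proves (b).

\textbf{(5) The activation $\sigma_p$.} Let $I_q=\E[G_+^p\,\mathrm{He}_q(G)]$, where $\mathrm{He}_q$ is the monic Hermite polynomial. Gaussian integration by parts gives
\begin{equation}\label{eq:sigmap}
\E\sigma_p^{(q)}(RG)=(1+R^2)^{(p-q)/2}I_q,\qquad I_{q+2}=(p-q)I_q,\qquad I_0,I_1>0 .
\end{equation}
So no $c_q$ vanishes. The derivatives of order at least two are Gaussian smoothings of $t_+^{p-2}$ and are bounded. Thus Assumption \ref{as:sigma} holds.

Suppose that $\|f_t(X)\|\le\eps_1\sqrt n$ on $[t_1,T]$, where $\eps_1$ is a small constant. For the neuron in \eqref{eq:aligned}, put $\sw=w_j/\sqrt d$ and $\langle\sw\rangle=(1+\|\sw\|^2)^{1/2}$. We claim that
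\begin{equation}\label{eq:sw}
\dot\sw=\frac n{d\sqrt m}\Big(\nabla\Phi(\sw)+O\big((\eps_1+o(1))\langle\sw\rangle^{p-1}\big)\Big),\qquad\Phi(\sw)=|I_k|\langle\sw\rangle^{p-k}a_jP(\sw).
\end{equation}
With $\bar x_i=\sqrt d\,x_i$, the exact bracket is $\frac{a_j}n\sum_i(y_i-f_t(x_i))\sigma'(\sw^\top\bar x_i)\bar x_i$. We use the bound $|\sigma'(t)|\lesssim\langle\sw\rangle^{p-1}(1+|t|/\langle\sw\rangle)$ three times.
\begin{itemize}
\item The part containing $f_t$ is $O(\eps_1\langle\sw\rangle^{p-1})$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:data}(b).
\item The part containing $y$ is within $O_\prec(\sqrt{d/n}\,\langle\sw\rangle^{p-1})$ of its mean, uniformly in $\|\sw\|\le d^C$, by Bernstein's inequality and a net.
\item Each component of the mean involves at most four coordinates of $\bar x_i$. Replacing them by Gaussians costs $o(\langle\sw\rangle^{p-1})$, uniformly in $\sw$. The Gaussian mean is $\nabla\Phi$ by \eqref{eq:sigmap}.
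\end{itemize}
This proves \eqref{eq:sw}.

Let $\Theta=a_jP(\sw)/\langle\sw\rangle^k$ and $U=a_j\nabla P(\sw)/\langle\sw\rangle^{k-1}$. For $\Theta>0$,
\[
\langle\sw\rangle\nabla\Theta=U+O(\Theta),\qquad\nabla\Phi=|I_k|\langle\sw\rangle^{p-1}(U+O(\Theta)),\qquad\|U\|\ge\Theta^{1-1/k}.
\]
By \eqref{eq:aligned}, $\Theta(t_1)\gtrsim1$. Take a sufficiently small constant $\Theta_0<\Theta(t_1)$, and then $\eps_1\ll\Theta_0$. Then $\dot\Theta>0$ whenever $\Theta=\Theta_0$, so $\Theta\ge\Theta_0$ on $[t_1,T]$. Since $\sw^\top\nabla\Phi\ge p\Phi$ when $\Phi>0$, we get $\frac d{dt}\langle\sw\rangle^{2-p}\gtrsim n/(d\sqrt m)$. Therefore
\[
\langle\sw(T)\rangle^{2-p}\ge d^{(k-2)/2-o(1)} .
\]
As $p>3/2$, this forces $\langle\sw(T)\rangle\ge d^{k-2}$. But \eqref{eq:energy} gives $\langle\sw(T)\rangle^2\lesssim1+nT/d=o(d^{k-1})$, a contradiction for $k\ge3$.

So $\|f_t(X)\|>\eps_1\sqrt n$ for some $t\le T$. Since $\|r\|\le\|y\|$, we have $\langle y,f_t(X)\rangle\ge\frac12\|f_t(X)\|^2\ge\frac12\eps_1^2n$. Put $\bar g=m^{-1/2}(g_y-\E g_y)$, for which $\E\|\nabla\bar g(w_j^0)\|^2\lesssim n/m$. By Lemma \ref{lem:xi} and \eqref{eq:energy},
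\[
\langle y,f_t(X)\rangle-n\langle f_t,f^*\rangle=\sum_ja_j\big(\bar g(w_j)-\bar g(w_j^0)\big)=O_\prec\big(\sqrt n\sqrt{nT}+\tau nT\big)=o(n).
\]
This proves (c) and completes the proof of Theorem \ref{thm:lower}.\qed

\appendix

\section{Auxiliary lemmas}\label{app}

\begin{lemma}\label{lem:data}
Under Assumptions \ref{as:sigma} and \ref{as:data}, the following hold with probability tending to one. In \emph{(d)} and \emph{(e)}, $1\le\ell<\kappa$.
\begin{enumerate}[(a)]
\item For $v\in\R^{2n}$ and $q\ge1$, $\|\sM_q(v)\|_F\lesssim\sqrt{n/d}\,\|v\|$. There is a constant $L$ such that $\|\sM_q(v)\|_F\asymp\|v\|$ for $q\ge L$. Hence $c\Id\preceq\tilde K\preceq C(n/d)\Id$. Also, $\|\sM_q(h\,dx)\|_F\lesssim\min(d^{-1/2},d^{-q/4})\|h\|_{L^2}$ for fixed $q\ge1$.
\item For fixed $q$, $\sup_{\|u\|=1}\sum_i(u^\top x_i)^{2q}\lesssim1+n/d^q$. This also holds in expectation.
\item For all $b\in[0,\infty)^n$, $\|\sum_ib_ix_ix_i^\top\|\lesssim\|b\|_\infty+\|b\|\sqrt n/d$.
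\item The integral operator of $K_>$ has norm $O(d^{-\ell-1})$. The matrices satisfy $\|K_>\|\prec\chi^2$ and $K\succeq cnd^{-\ell}\Pi$. For $v\in\R^n$, the density of $\Pl v$ has $L^4$ norm $O(\sqrt n\|v\|)$. Finally, $\|\Pi\rho\|^2\prec d^\ell$.
\item If $\varphi$ has norm at most one in the reproducing kernel Hilbert space of $K$, then $\|\Pg\varphi\|_{L^b}\lesssim d^{-(\ell+1)/2}$ for every $b<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|\sM_q(v)\|_F^2=v^\top(\tilde X^\top\tilde X)^{\odot q}v$, with a Hadamard power. Schur's inequality bounds its norm by $\|\tilde X\|^2\lesssim n/d$. Its off-diagonal entries are $\prec d^{-q/2}$, so Gershgorin's theorem applies for large $q$. The bounds on $\tilde K$ follow from \eqref{eq:K}. The integral operator with kernel $(x^\top x')^q$ has norm $1/d$ for $q=1$, and Hilbert--Schmidt norm $O(d^{-q/2})$ in general.

(b), (c) Write the $x_i$ as normalized Gaussian vectors. By Chevet's inequality and Gaussian concentration \cite{Ver}, for any subset $\mathcal V$ of the unit ball with Gaussian width $\omega(\mathcal V)$,
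\[
\sup_{v\in\mathcal V}\|Xv\|\lesssim1+\omega(\mathcal V)/\sqrt d,
\]
with high probability and in every $L^b$. For (b), take the unit ball of the dual of $\ell_{2q}$, whose width is $O(n^{1/2q})$. For (c), take all $(\sqrt{b_i}\,v_i)_i$ with $\|v\|\le1$, $\|b\|_\infty\le1$ and $\|b\|\le d/\sqrt n$. This set has width $O(\sqrt d)$, and (c) follows by scaling.

(d) Let $\gamma_j$ be the eigenvalue of $K$ on the harmonics of degree $j$. The trace is bounded, so $\sup_{j'\ge j}\gamma_{j'}\lesssim d^{-j}$. By \eqref{eq:K}, $\gamma_0\gtrsim1/d$ and $\gamma_j\gtrsim d^{-j}$ for $j\ge1$.

Let $\Psi$ be the $n\times D$ matrix of values of an orthonormal basis of the polynomials of degree at most $\ell$. Its rows have squared norm $D\asymp d^\ell$, so the matrix Chernoff inequality gives $\Psi^\top\Psi\asymp n\Id$. This yields the claims on $K$ and on $\Pl v$. It also yields the claim on $\Pi\rho$, since $\E\|\Psi^\top\rho\|^2\lesssim nD$.

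The terms $q\ge L$ of \eqref{eq:K} contribute $O(1)$ to $\|K_>\|$. The other terms give a Gram matrix of i.i.d.\ bounded vectors of polynomial dimension, with second moment matrix of norm $O(d^{-\ell-1})$. The matrix Chernoff inequality applies again.

(e) The component of $\varphi$ of degree $j$ has $L^2$ norm at most $\sqrt{\gamma_j}$. Fix a large $j_0$, and use hypercontractivity for $\ell<j\le j_0$. The rest is $O(d^{-j_0/2})$ in $L^2$ and $O(1)$ in $L^\infty$, and we interpolate.
\end{proof}

\begin{lemma}\label{lem:split}
Let $x_1,\dots,x_{2n}$ be i.i.d., and let $K$ be a bounded positive semidefinite kernel. With probability tending to one, for all $v$ in the range of $\tilde K$,
\[
\|v\|^2\lesssim\sum_{i\le n}v_i^2+\log n\,\|v\|_{\tilde K^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Condition on the unordered pairs $\{x_i,x_{n+i}\}$, and attach to the points bounded vectors $\phi_i\in\R^{2n}$ with Gram matrix $\tilde K$. Let $\Sigma=\sum_{i\le2n}\phi_i\phi_i^\top$. Then $\Sigma'=\sum_{i\le n}\phi_i\phi_i^\top$ is a sum of independent matrices with mean $\Sigma/2$. The matrix Chernoff inequality, after conjugation by $(\Sigma+C\log n\Id)^{-1/2}$, gives $\Sigma\preceq4(\Sigma'+C\log n\Id)$. Now write $v_i=\phi_i^\top u$ with $\|u\|=\|v\|_{\tilde K^{-1}}$.
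\end{proof}

\begin{thebibliography}{MWCC20}

\bibitem[AW15]{AW} R.~Adamczak and P.~Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields}, 162, 2015.

\bibitem[ADH+19]{ADH} S.~Arora, S.~Du, W.~Hu, Z.~Li, R.~Salakhutdinov, and R.~Wang. On exact computation with an infinitely wide neural net. \emph{NeurIPS}, 2019.

\bibitem[BES+22]{BES} J.~Ba, M.~Erdogdu, T.~Suzuki, Z.~Wang, D.~Wu, and G.~Yang. High-dimensional asymptotics of feature learning: how one gradient step improves the representation. \emph{NeurIPS}, 2022.

\bibitem[BMR21]{BMR} P.~Bartlett, A.~Montanari, and A.~Rakhlin. Deep learning: a statistical viewpoint. \emph{Acta Numerica}, 30, 2021.

\bibitem[BGJ21]{BGJ} G.~Ben Arous, R.~Gheissari, and A.~Jagannath. Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.}, 22, 2021.

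\bibitem[BL23]{BL} E.~Boix-Adser\`a and E.~Littwin. Tight conditions for when the NTK approximation is valid. arXiv:2305.13141.

\bibitem[BAM22]{BAM} S.~Bombari, M.~H. Amani, and M.~Mondelli. Memorization and optimization in deep neural networks with minimum over-parameterization. \emph{NeurIPS}, 2022.

\bibitem[COB19]{COB} L.~Chizat, E.~Oyallon, and F.~Bach. On lazy training in differentiable programming. \emph{NeurIPS}, 2019.

\bibitem[DLS22]{DLS} A.~Damian, J.~Lee, and M.~Soltanolkotabi. Neural networks can learn representations with gradient descent. \emph{COLT}, 2022.

\bibitem[Dan20]{Dan} A.~Daniely. Neural networks learning and memorization with (almost) no over-parameterization. \emph{NeurIPS}, 2020.

\bibitem[DZPS19]{DZPS} S.~Du, X.~Zhai, B.~P\'oczos, and A.~Singh. Gradient descent provably optimizes over-parameterized neural networks. \emph{ICLR}, 2019.

\bibitem[FW20]{FW} Z.~Fan and Z.~Wang. Spectra of the conjugate kernel and neural tangent kernel for linear-width neural networks. \emph{NeurIPS}, 2020.

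\bibitem[GMMM21]{GMMM} B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari. Linearized two-layers neural networks in high dimension. \emph{Ann. Statist.}, 49, 2021.

\bibitem[JGH18]{JGH} A.~Jacot, F.~Gabriel, and C.~Hongler. Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS}, 2018.

\bibitem[MWCC20]{MWCC} C.~Ma, K.~Wang, Y.~Chi, and Y.~Chen. Implicit regularization in nonconvex statistical estimation. \emph{Found. Comput. Math.}, 20, 2020.

\bibitem[MMM22]{MMM} S.~Mei, T.~Misiakiewicz, and A.~Montanari. Generalization error of random feature and kernel methods: hypercontractivity and kernel matrix concentration. \emph{Appl. Comput. Harmon. Anal.}, 59, 2022.

\bibitem[MZ22]{MZ} A.~Montanari and Y.~Zhong. The interpolation phase transition in neural networks: memorization and generalization under lazy training. \emph{Ann. Statist.}, 50, 2022.

\bibitem[NBL22]{NBL} E.~Nichani, Y.~Bai, and J.~Lee. Identifying good directions to escape the NTK regime and efficiently learn low-degree plus sparse polynomials. \emph{NeurIPS}, 2022.

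\bibitem[OS20]{OS} S.~Oymak and M.~Soltanolkotabi. Toward moderate overparameterization: global convergence guarantees for training shallow neural networks. \emph{IEEE J. Sel. Areas Inf. Theory}, 1, 2020.

\bibitem[Pis86]{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.}, 1206, 1986.

\bibitem[Raz22]{Raz} A.~Razborov. Improved convergence guarantees for shallow neural networks. arXiv:2212.02323.

\bibitem[SRP+21]{SRP} C.~Song, A.~Ramezani-Kebrya, T.~Pethick, A.~Eftekhari, and V.~Cevher. Subquadratic overparameterization for shallow neural networks. \emph{NeurIPS}, 2021.

\bibitem[SS21]{SS} D.~St\"oger and M.~Soltanolkotabi. Small random initialization is akin to spectral learning. \emph{NeurIPS}, 2021.

\bibitem[Tro12]{Tro} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem[Ver18]{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

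\bibitem[WZ21]{WZ} Z.~Wang and Y.~Zhu. Deformed semicircle law and concentration of nonlinear random matrices for ultra-wide neural networks. arXiv:2109.09304.

\bibitem[WZ23]{WZ2} Z.~Wang and Y.~Zhu. Overparameterized random feature regression with nearly orthogonal data. \emph{AISTATS}, 2023.

\bibitem[ZWW+26]{ZWW} J.~Zhou, P.~Wang, D.~Wagner, Y.~Lei, M.~Kloft, and Y.~Ying. Minimax-optimal generalization bounds for smooth deep neural networks trained by (stochastic) gradient descent. arXiv:2606.06772.

\end{thebibliography}

\end{document}
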